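\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\title{Topological classification of proper linear $G$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a Lie group with finitely many components and let $K$ be a maximal compact subgroup. We show that two separable Banach $G$-spaces on which the action is proper away from the origin are $G$-homeomorphic if and only if they are $K$-homeomorphic. For $G$ simple with finite center we obtain complete invariants for the topological equivalence of irreducible unitary representations: the isotropy groups in $K$, and the union of the finite-dimensional fixed subspaces of subgroups of $K$. As a corollary, the nontrivial irreducible unitary representations of $SL_2(\R)$ have exactly three topological types.
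\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the linear spaces in which proper $G$-spaces are embedded, $G$ being a Lie group. A \emph{Banach $G$-space} is a separable real Banach space $V$ with a continuous action of $G$ by linear isometries. We call it \emph{proper} if the action on $V\setminus\{0\}$ is proper. Such spaces are the targets of E.~Elfving's embedding theorem \cite{elf} and the building blocks of A.~Feragen's \cite{fer}. They include $C_0(G)$ and $L^p(G)$ for $1\le p<\infty$. By the Howe--Moore theorem \cite{hm} they also include all separable unitary representations without invariant vectors of a connected simple Lie group with finite center. We ask when two of them are $G$-homeomorphic.

For the trivial group the answer is the theorem of M.~Kadec \cite{kad}: dimension is the only invariant. In finite dimensions the question is de~Rham's problem on the topological equivalence of representations. There S.~Cappell and J.~Shaneson \cite{cs} found non-isomorphic representations of cyclic groups which are equivariantly homeomorphic, while for compact connected groups this cannot happen \cite{sch}; see also \cite{kr,hp}.

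In infinite dimensions R.~Wong \cite{wong} has treated free periodic maps of Hilbert space, and S.~Ageev \cite{age} has developed Hilbert cube manifold theory for compact groups, with a model containing every irreducible representation infinitely often. An irreducible unitary representation of a simple group is far from this model, since all multiplicities of a maximal compact subgroup are finite. The only nonlinear equivalences of such representations that we know of are given by $f\mapsto f|f|^{it}$, a variant of Mazur's map which shifts the unitary parameter of an induced representation.

Our main result is the following.\medskip

{\bf Theorem~\ref{main}.} \emph{Let $G$ be a Lie group with finitely many components and let $K$ be a maximal compact subgroup. Two proper Banach $G$-spaces are $G$-homeomorphic if and only if they are $K$-homeomorphic.}\medskip

For irreducible representations we go further. Define the \emph{core} of $V$ to be the union of those fixed subspaces $V^H$, $H\subset K$, which are finite-dimensional.\medskip

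{\bf Theorem~\ref{irr}.} \emph{Let $G$ be a connected noncompact simple Lie group with finite center. Two nontrivial irreducible unitary representations of $G$ are $G$-homeomorphic if and only if the two actions of $K$ have the same isotropy groups and $K$-homeomorphic cores.}\medskip

The core is what remains of de~Rham's problem, and we do not classify cores in general. Often the core is just $V^K$, and then the answer is explicit. For $SL_2(\R)$ there are three types, and every complementary series representation is conjugate to the spherical principal series. The number of types in the unitary principal series of $SL_n(\C)$ is one more than the number of divisors of $n$.

Both theorems rest on an equivariant form of the Anderson--Schori stability theorem \cite{as} which allows finite multiplicities. For an arbitrary Lie group it also tells exactly when $V\oplus W$ is $G$-homeomorphic to $V$ (Corollary~\ref{absorb}).

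\section{Preliminaries}

Lie groups are second countable and subgroups are closed. We write $\approx_G$ for ``is $G$-homeomorphic to'' and $S(V)$ for the unit sphere of $V$. Every $G$-space below carries a compatible invariant metric $d$.

We let $\M$ be the class of $G$-spaces in which each point $x$ admits an $r>0$ such that $\{g: d(gx,x)\le r\}$ is compact. These are the proper metrizable $G$-spaces with metrizable orbit space \cite{an}. By Palais' slice theorem \cite{pa2}, each point $x$ of such a space has an open neighborhood of the form $G\times_{G_x}\Sigma$. In particular, the isotropy groups of nearby points are conjugate to subgroups of $G_x$.

We use the following classical results.

\begin{thm}\label{class}
\begin{itemize}
\item[i)] {\rm \cite{kad,and}} All infinite-dimensional separable Fr\'echet spaces are homeomorphic.
\item[ii)] {\rm \cite{klee}} Every homeomorphism between compact subsets of $\ell_2$ extends to a homeomorphism of $\ell_2$.
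\item[iii)] {\rm \cite{mic}} If an open covering of a metrizable space is closed under taking open subsets, unions of two sets and disjoint unions, then it contains the whole space.
\end{itemize}
\end{thm}

Passing to the orbit space, we may apply iii) to coverings of a space in $\M$ by open $G$-sets.

\begin{thm}\label{abels}
Let $G$ have finitely many components and let $K$ be a maximal compact subgroup.
\begin{itemize}
\item[i)] {\rm \cite[XV.3.1]{hoc}} Every compact subgroup is conjugate to a subgroup of $K$. There are a finite-dimensional representation $\p$ of $K$ and a map $e\colon\p\to G$ such that $e(kX)=ke(X)k^{-1}$ and $X\mapsto e(X)K$ is a homeomorphism $\p\to G/K$.
\item[ii)] {\rm \cite{abe}} Every $S\in\M$ has a closed $K$-subset $S_0$ for which the action map $G\times_KS_0\to S$ is a homeomorphism.
\end{itemize}
\end{thm}

The action on a Banach $G$-space is usually not differentiable. It has linear slices nevertheless.

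\begin{lem}\label{tube}
Let $V$ be a proper Banach $G$-space, $v\in S(V)$ and $L=G_v$. There are a closed $L$-invariant subspace $E\subset V$ of finite codimension and an open $G$-embedding $G\times_LE\to S(V)$ taking $[1,0]$ to $v$.
\end{lem}

\begin{proof}
Let $G^+=G\times(0,\infty)$ act on $V$, the second factor by scalars. Let $\m$ be an $L$-invariant complement to the Lie algebra of $L$ in that of $G^+$. Call $\phi\in V^*$ smooth if $g\mapsto\phi\circ g$ is a smooth map into the Banach space $V^*$. Translates of smooth functionals are smooth. The functionals $x\mapsto\int f(g)\phi(gx)\,dg$ with $f\in C_c^\infty(G)$ are smooth and separate points.

Suppose that $X\in\m$ and that $\phi(\exp(tX)v)$ has derivative zero at $t=0$ for all smooth $\phi$. Translating $\phi$, we see that the derivative vanishes for all $t$. Hence $\exp(tX)v=v$, and $X=0$. So there is a linear map $P\colon V\to\m$ with smooth coordinates such that
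$$
\tfrac{d}{dt}P(\exp(tX)v)\big|_{t=0}=X\qquad(X\in\m).
$$
Averaging over $L$ preserves these properties and makes $P$ an $L$-map. Put $E=\ker P$.

Apply the implicit function theorem to the equation $P(\exp(-X)x)=Pv$ at $(X,x)=(0,v)$. It shows that $(X,y)\mapsto\exp(X)(v+y)$ is an open embedding of a product of open balls $O\times B\subset\m\times E$ into $V$. By properness we may shrink $B$ so that $g(v+y)=v+y'$ with $y,y'\in B$ forces $g=\exp(X)l$ with $X\in O$ and $l\in L$. Then $X=0$ and $ly=y'$. Thus $[g,y]\mapsto g(v+y)$ is an open embedding of $G^+\times_LB$ into $V\setminus\{0\}$. Now divide by the scalars and note that $B\approx_LE$.
\end{proof}

\section{Near-homeomorphisms and negligible sets}

A \emph{gauge} on a $G$-space is a positive continuous invariant function. Below each gauge $\eps$ lies a $1$-Lipschitz one, namely $y\mapsto\inf_{y'}(\eps(y')+d(y,y'))$.

\begin{defn}
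A $G$-map $p\colon X\to Y$ is a \emph{near-homeomorphism} if for every gauge $\eps$ on $Y$ there is a $G$-homeomorphism $h\colon X\to Y$ with $d(hx,px)<\eps(px)$ for all $x$. We call $h$ an \emph{$\eps$-approximation} of $p$.
\end{defn}

Given a $G$-map $q\colon Y\to T$ and a gauge $\eps$ on $Y$, there is a gauge $\delta$ on $Y$ such that
\begin{equation}\label{mod}
d(y,y')<\delta(y)\ \Longrightarrow\ d(qy,qy')<\eps(y).
\end{equation}
Indeed, let $\delta(y)$ be the supremum of the $r\le1$ with $\diam qB(y,r)<\inf_{B(y,r)}\eps$; this function is positive, invariant and $1$-Lipschitz. In particular, the definition does not depend on the choice of invariant metric.

Part iii) of the next lemma follows R.~Anderson's method of inductive convergence \cite{and2}.

\begin{lem}\label{near}
\begin{itemize}
\item[i)] If $p\colon X\to Y$ is a near-homeomorphism, then a $G$-map $q\colon Y\to T$ is a near-homeomorphism if and only if $qp$ is.
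\item[ii)] Let $p\colon X\to Y$ be a $G$-map which is a near-homeomorphism over an open $G$-set $U\subset Y$. Suppose that each $y\notin U$ has exactly one preimage $x$, and that $px_n\to y$ implies $x_n\to x$. Then $p$ is a near-homeomorphism.
\item[iii)] Let $X_0$ have a complete invariant metric. Let $X_0\supset X_1\supset\cdots$ be open $G$-sets such that the inclusions $X_n\to X_{n-1}$ are near-homeomorphisms. Then so is the inclusion of $X_\infty=\bigcap X_n$ in $X_0$.
\end{itemize}
\end{lem}

\begin{proof}
i) Let $\eps$ be a $1$-Lipschitz gauge on $T$. By \eqref{mod} there is a $G$-homeomorphism $h\colon X\to Y$ with $d(qhx,qpx)<\eps(qpx)/3$. If $k$ is an $\eps/3$-approximation of $q$, then $kh$ is an $\eps$-approximation of $qp$. If $k$ is an $\eps/3$-approximation of $qp$, then $kh^{-1}$ is an $\eps$-approximation of $q$.

ii) Over $U$ choose an approximation $h$ for the gauge $\min\{\eps,\frac12d(\cdot,Y\setminus U)\}$, and put $h=p$ elsewhere. Then $h$ is bijective. For $y\notin U$ we have $d(hx,px)\le\frac12d(px,y)$ for all $x$, so $hx_n\to y$ if and only if $px_n\to y$. Hence $h$ is a homeomorphism.

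iii) Each $X_k$, being open, has a complete invariant metric $d_k$. Let $\eps\le1$ be a gauge on $X_0$. Using \eqref{mod}, choose successively $G$-homeomorphisms $h_n\colon X_n\to X_{n-1}$ such that, with $H_n=h_1\cdots h_n$,
$$
d_0(H_nx,H_{n-1}x)<2^{-n}\eps(x),\qquad d_k(h_nx,x)<2^{-n}\qquad(x\in X_n,\ k<n).
$$
The $H_n$ converge uniformly to a $G$-map $H\colon X_\infty\to X_0$ with $d_0(Hx,x)<\eps(x)$. The $H_n^{-1}$ converge uniformly in every $d_k$, so their limit is a $G$-map $R\colon X_0\to X_\infty$. From $H_n^{-1}H_nx=x$ we get $RHx=x$. For $n>k$ we have $d_0(y,H_kH_n^{-1}y)\le2^{-k}$. Hence $d_0(y,H_kRy)\le2^{-k}$, and $HRy=y$.
\end{proof}

The formula in the next proof is adapted from C.~Bessaga \cite{bes}.

\begin{lem}\label{push}
There is a homeomorphism $(t,b)\mapsto(t,\kappa_tb)$ from $([0,1]\times c_0)\setminus\{(0,0)\}$ onto $[0,1]\times c_0$ such that $\|\kappa_tb-b\|\le1$, and $\kappa_tb=b$ when $\|b\|\ge3$.
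\end{lem}

\begin{proof}
For $a\in[0,1]$ let $\psi_a(x)=x+a\max\{0,1-|x|/2\}$. This is a homeomorphism of $\R$ supported in $[-2,2]$, and $\psi_a^{-1}(x)$ is $2$-Lipschitz in each of $a$ and $x$. For $j\ge1$ put $a_j(s)=\max\{0,1-2^js\}$, and define
$$
r(t,b)=\max\bigl\{t,\ \|b\|-2,\ \sup\nolimits_j8^{-j}|b_j|\bigr\},\qquad(\kappa_tb)_j=\psi_{a_j(r(t,b))}(b_j).
$$
Away from $(0,0)$ we have $r>0$, so locally only finitely many coordinates move and $\kappa$ is continuous. The two estimates are clear.

Given $(t,b')$ and $s\ge0$, define $b(s)\in\ell_\infty$ by $b(s)_j=\psi^{-1}_{a_j(s)}(b'_j)$. The number $\max\{0,\|b(s)\|-2\}$ does not depend on $s$, so $s\mapsto r(t,b(s))$ is $\frac12$-Lipschitz. It has a unique fixed point $s$, which depends continuously on $(t,b')$. If $s=0$, then $b(0)=0$ and $b'=(1,1,\dots)\notin c_0$. Thus $s>0$, and $(t,b')\mapsto(t,b(s))$ is a continuous inverse.
\end{proof}

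\begin{lem}\label{negl}
Let $T\in\M$, let $V$ be a Banach $G$-space with $\dim V^{G_t}=\infty$ for all $t\in T$, and let $C\subset V$ be a compact $G$-set. If $U\subset T\times V$ is an open $G$-set and $A\subset U\cap(T\times C)$ is a $G$-set closed in $U$, then the inclusion $U\setminus A\to U$ is a near-homeomorphism.
\end{lem}

\begin{proof}
Call an open $G$-set $O\subset T\times V$ good if the assertion holds whenever $U\subset O$. Open $G$-subsets and disjoint unions of good sets are good. So is the union of two good sets $O_1,O_2$: write $A=A_1\cup A_2$ with $G$-sets $A_i\subset O_i$ closed in $U$, and remove first $A_1$ and then $A_2\setminus A_1$, using Lemma~\ref{near} i) and ii). By Theorem~\ref{class} iii) it suffices to treat $O=(G\times_H\Sigma)\times V$, where $H$ is an isotropy group of $T$.

Write $V=V^H\oplus V_1$ as an $H$-space. Then $O\approx_G(G\times_H(\Sigma\times V_1))\times V^H$, and the projection of $A$ to $V^H$ lies in a compact set. By Theorem~\ref{class} i) and ii), some homeomorphism $V^H\to c_0\times c_0$ takes this compact set into $c_0\times\{0\}$. We may therefore assume that $O=Y\times c_0$, with the sum metric and the trivial action on $c_0$, and that $A\subset Y\times\{0\}$.

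Let $\eps$ be a gauge on $U$. After decreasing it, we may assume that its extension by zero is $1$-Lipschitz on $O$. Put $\delta(y)=\eps(y,0)/10$ and $t(y)=\min\{1,d((y,0),A)\}$. Define
$$
h(y,b)=\bigl(y,\ \delta(y)\,\kappa_{t(y)}(b/\delta(y))\bigr)
$$
if $\delta(y)>0$, and $h(y,b)=(y,b)$ otherwise. Points are moved by at most $\delta(y)$, and only within the set $\|b\|\le3\delta(y)$, on which $\eps\ge7\delta(y)$. When $\delta(y)>0$, we have $t(y)=0$ exactly if $(y,0)\in A$. Hence $h$ is a $G$-homeomorphism $U\setminus A\to U$ and an $\eps$-approximation of the inclusion.
\end{proof}

\section{Stability of Banach $G$-manifolds}

In this section $W$ is a Banach $G$-space and $Z=W^\N$, so that $Z$, $Z\times W$ and $Z^\N$ are isomorphic linear $G$-spaces. The topology of $Z$ is given by the invariant metric $\rho(z-z')$, where
$$
\rho(z)=\max_n\,2^{-n}\frac{\|z_n\|}{1+\|z_n\|}.
$$
For $r>0$ put $\lambda_n(r)=\max\{0,2^{-n}/r-1\}$ and $(\beta_rz)_n=z_n/(1+\lambda_n(r)\|z_n\|)$. The inequality $\rho(z)<r$ means that $\lambda_n(r)\|z_n\|<1$ for all $n$. So we have a $G$-homeomorphism
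\begin{equation}\label{beta}
(0,\infty)\times Z\to\{(r,z):\rho(z)<r\},\qquad(r,z)\mapsto(r,\beta_rz).
\end{equation}

Fix a set $\A$ of compact subgroups of $G$ which is closed under conjugation and under passing to larger compact subgroups. For $X\in\M$ put
$$
X\boxtimes Z=\{(x,z)\in X\times Z:\ z=0\text{ if }G_x\in\A\},
$$
and similarly for other linear $G$-spaces in place of $Z$. The construction respects $G$-homeomorphisms, and $(X\boxtimes Z)\boxtimes Z'=X\boxtimes(Z\times Z')$. For $\A=\emptyset$ it is the ordinary product, which is all that Theorem~\ref{main} needs.

\begin{defn}
A space $X\in\M$ is \emph{stable} if the projection $U\boxtimes Z\to U$ is a near-homeomorphism for every open $G$-set $U\subset X$.
\end{defn}

The next two lemmas are based on the coordinate switching and the variable products of Anderson and Schori \cite{as}.

\begin{lem}\label{local}
If $Y\in\M$ and $Y\boxtimes Z\approx_GY$, then $Y$ is stable.
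\end{lem}

\begin{proof}
It suffices to show that $Y\boxtimes Z^\N$ is stable. Let $U$ be an open $G$-subset with a gauge $\eps$, and let $q_n\colon Y\boxtimes Z^\N\to Y\boxtimes Z^n$ be the projection. Call a fiber $D$ of $q_n$ small if $D\subset U$ and $\diam D<\inf_D\eps$. Choose a continuous invariant function $f_n\ge0$ on $Y\boxtimes Z^n$ which is positive exactly on the interior of the set of points with small fiber. For $n\ge0$ set
$$
\theta_n=\tfrac\pi2\min\bigl\{1,\ n\max\nolimits_{k\le n}f_kq_k\bigr\}.
$$
Then $\theta_n$ factors through $q_n$. Each point of $U$ has a neighborhood on which $\theta_n=\pi/2$ for all large $n$.

Given $u=(y,z_1,z_2,\dots)\in U$ and $(u,w_0)\in U\boxtimes Z$, define $u'=(y,z'_1,z'_2,\dots)$ recursively by
$$
z'_{n+1}=\cos\theta_n\,z_{n+1}+\sin\theta_n\,w_n,\qquad w_{n+1}=-\sin\theta_n\,z_{n+1}+\cos\theta_n\,w_n,
$$
where $\theta_n$ is evaluated at $(y,z'_1,\dots,z'_n)$. We have $q_nu'=q_nu$ for the first $n$ with $\theta_n>0$. So $u$ and $u'$ lie in a common small fiber, whence $u'\in U$ and $d(u',u)<\eps(u)$.

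Conversely, a point $u'\in U$ determines all the angles. For large $n$ the equations say that $w_n=z'_{n+1}$ and $z_{n+1}=-w_{n+1}$, and the finitely many remaining rotations can be inverted in turn. This gives a unique solution $(u,w_0)$, depending continuously on $u'$, and $u\in U$ for the same reason as before. Thus $(u,w_0)\mapsto u'$ is an $\eps$-approximation of the projection.
\end{proof}

\begin{lem}\label{glue}
A space in $\M$ which is covered by stable open $G$-sets is stable.
\end{lem}

\begin{proof}
For an open $G$-set $U\subset X$ let $X[U]=(X\setminus U)\sqcup(U\boxtimes Z)$. Give it the coarsest topology for which the projection to $X$ is continuous and the $Z$-coordinate is continuous over $U$. Applying $\beta_r$ over $x\in U$, with $r=\min\{1,d(x,X\setminus U)\}$, embeds $X[U]$ in $X\times Z$; hence $X[U]\in\M$. If $U$ is stable, then $X[U]\to X$ is a near-homeomorphism by Lemma~\ref{near} ii).

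Stability passes to open $G$-subsets and to disjoint unions. By Theorem~\ref{class} iii) it is enough to show that $X\boxtimes Z\to X$ is a near-homeomorphism when $X$ is the union of two stable open $G$-sets $U_1,U_2$. Put $U_0=U_1\cap U_2$.

The preimage $U_2'$ of $U_2$ in $X[U_1]$ is $U_2[U_0]\approx_GU_2$, so it is stable. Hence the projection of $X'=X[U_1][U_2']$ to $X$ is a near-homeomorphism. A point of $X'$ consists of a point $x\in X$ and a coordinate $z_i$ for each $i\in\{1,2\}$ with $x\in U_i$.

Choose a continuous invariant function $\theta\colon X\to[0,\pi/2]$ equal to $0$ near $X\setminus U_2$ and to $\pi/2$ near $X\setminus U_1$. Introduce the coordinates
$$
a=\cos\theta\,z_1+\sin\theta\,z_2\ \text{ over }X,\qquad b=-\sin\theta\,z_1+\cos\theta\,z_2\ \text{ over }U_0.
$$
They identify $X'$ with $(X\boxtimes Z)[U_0\boxtimes Z]$ over $X$. Since $U_0\boxtimes Z\approx_GU_0$ is stable, the map $X'\to X\boxtimes Z$ is a near-homeomorphism too. Lemma~\ref{near} i) finishes the proof.
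\end{proof}

\begin{defn}
A Banach $G$-space $V$ \emph{dominates} $W$ if for all compact subgroups $H\subset J$ of $G$
\begin{itemize}
\item[a)] $W^H\ne0$ implies $\dim V^H=\infty$,
\item[b)] $W^H\ne W^J$ implies $\dim V^H/V^J=\infty$.
\end{itemize}
\end{defn}

Domination is preserved by restriction to subgroups, and by passing from $V$ to a closed invariant subspace of finite codimension. It does not require any irreducible summand of $W$ to occur in $V$.

\begin{thm}\label{stab}
Let $M\in\M$ be covered by open sets of the form $G\times_LE$, where $L$ is compact and $E$ is a Banach $L$-space satisfying, for every subgroup $H\subset L$,
$$
(\ast)\qquad\dim E^H<\infty\ \text{ if }H\in\A,\qquad E|_H\text{ dominates }W|_H\ \text{ if }H\notin\A.
$$
Then $M\boxtimes Z\approx_GM$, and consequently $M\boxtimes W\approx_GM$.
\end{thm}

We first isolate the step from a sphere to the cone on it.

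\begin{lem}\label{cone}
Let $V$ be a proper Banach $G$-space with $S(V)\boxtimes Z\approx_GS(V)$.
\begin{itemize}
\item[i)] The subspace $X=\{0\}\cup((V\setminus\{0\})\boxtimes Z)$ of $V\times Z$ is $G$-homeomorphic to $V$.
\item[ii)] If $\A=\emptyset$, $W$ is proper and $V$ dominates $W$, then $V\times Z\approx_GV$.
\end{itemize}
\end{lem}

\begin{proof}
i) By \eqref{beta}, the map $(s,z,r)\mapsto((r-\rho(\beta_rz))s,\beta_rz)$ is a $G$-homeomorphism from $(S(V)\boxtimes Z)\times(0,\infty)$ onto $X\setminus\{0\}$. We obtain a $G$-homeomorphism $V\setminus\{0\}\to X\setminus\{0\}$ under which the norm corresponds to $\|v\|+\rho(z)$. It therefore extends over the origin.

ii) The space $T=Z\setminus\{0\}$ is in $\M$. Each of its isotropy groups $H$ fixes a nonzero vector of $W$, so $\dim V^H=\infty$. Lemma~\ref{negl} with $C=\{0\}$ shows that the inclusion $X\to V\times Z$ is a near-homeomorphism over $V\times T$. Now apply Lemma~\ref{near} ii).
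\end{proof}

\begin{proof}[Proof of Theorem~\ref{stab}]
For a compact Lie group $L$, let $P(L)$ be the statement that $E\boxtimes Z\approx_LE$ for all Banach $L$-spaces $E,W$ and all families $\A$ in $L$ which satisfy $(\ast)$. Suppose that $P(L)$ holds for the groups occurring in the covering of $M$. Then
$$
(G\times_LE)\boxtimes Z\approx_GG\times_L(E\boxtimes Z)\approx_GG\times_LE,
$$
and the theorem for $M$ follows from Lemmas~\ref{local} and~\ref{glue}.

We prove $P(L)$ by induction on the dimension and the number of components of $L$. Write $E=E^L\oplus N$. By Lemma~\ref{tube}, the sphere $S(N)$ is covered by open sets $L\times_HE'$ with $H\ne L$ and $E'$ of finite codimension in $N$. By induction and the first paragraph, the theorem applies to $S(N)$ whenever these $E'$ satisfy $(\ast)$.

Suppose that $L\in\A$. Then $E^L$ is finite-dimensional, so the $E'$ inherit $(\ast)$ from $E$. Thus $S(N)\boxtimes Z\approx_LS(N)$, and Lemma~\ref{cone} i) gives $N\boxtimes Z\approx_LN$. Hence $E\boxtimes Z=E^L\times(N\boxtimes Z)\approx_LE$.

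Suppose that $L\notin\A$. Then $\A=\emptyset$ and $E$ dominates $W$. Write $W=W^L\oplus W_1$. By a) and Theorem~\ref{class} i), the space $E^L\times(W^L)^\N$ is homeomorphic to $E^L$. Moreover, $N$ dominates $W_1$: condition b) is unchanged, and condition a) for $N$ and $W_1$ is condition b) for $E$ and $W$ with $J=L$. Therefore $S(N)\times W_1^\N\approx_LS(N)$, and $N\times W_1^\N\approx_LN$ by Lemma~\ref{cone} ii). Taking the product gives $E\times Z\approx_LE$.
\end{proof}

\begin{cor}\label{absorb}
Let $G$ be any Lie group and let $V,W$ be proper Banach $G$-spaces. Then $V\oplus W\approx_GV$ if and only if $V$ dominates $W$.
\end{cor}

\begin{proof}
If $V$ dominates $W$, take $\A=\emptyset$ and combine Lemma~\ref{tube}, Theorem~\ref{stab} and Lemma~\ref{cone} ii). For the converse, note that $\dim V^H$ and $\dim V^H/V^J$, with values in $\{0,1,\dots,\infty\}$, are invariant under $G$-homeomorphisms. For the second number this holds because $V^H\setminus V^J$ is homotopy equivalent to the unit sphere of $V^H/V^J$, by the Bartle--Graves section of the quotient map. Both numbers are additive under direct sums.
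\end{proof}

\section{Classification theorems}

\begin{thm}\label{main}
Let $G$ be a Lie group with finitely many components and let $K$ be a maximal compact subgroup. Two proper Banach $G$-spaces are $G$-homeomorphic if and only if they are $K$-homeomorphic.
\end{thm}

We shall show that $S(V)$ is $K$-homeomorphic to its own global slice. For this the slice has to absorb the representation $\p$ of Theorem~\ref{abels}, and properness supplies the required domination.

\begin{lem}\label{dom}
Let $V$ be a proper Banach $G$-space and let $L\subset K$ satisfy $V^L\ne0$. Then $V|_L$ dominates $\p|_L$.
\end{lem}

\begin{proof}
Let $H\subset J\subset L$, and let $C$ be the centralizer of $H$ in $G$. It preserves $V^H\ne0$ and contains $e(\p^H)$. If $\p^H\ne0$, then $C$ is noncompact. As it acts properly on $S(V^H)$, this sphere is noncompact, which proves a).

Suppose that $\p^H\ne\p^J$ but that $V^J$ has finite codimension in $V^H$. By a), the space $V^H$ is infinite-dimensional. So $\bigcap_{g\in D}gV^J\ne0$ for every finite set $D\subset C$ containing $1$. Isotropy groups of nonzero vectors are compact, so the groups $gJg^{-1}$, $g\in D$, generate a subgroup with compact closure. By Theorem~\ref{abels} i), its fixed set
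$$
Y_D=\bigcap_{g\in D}gY^J
$$
in $Y=G/K$ is homeomorphic to a Euclidean space.

Choose $D$ with $\dim Y_D$ minimal. For $g\in C$, the closed subset $Y_{D\cup\{g\}}$ of $Y_D$ is also open, by invariance of domain. Hence $Y_D\subset gY^J$ for all $g\in C$. A point $y\in Y_D\subset Y^H$ then has $Cy\subset Y^J$. But $Y^H=e(\p^H)K$ is a single $C$-orbit. Thus $Y^H=Y^J$, contrary to $\p^H\ne\p^J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $V$ be proper and put $S=S(V)$. By Theorem~\ref{abels} we have $S=G\times_KS_0$, and $(X,s)\mapsto e(X)s$ is a $K$-homeomorphism $\p\times S_0\to S$.

Let $v\in S_0$ and $L=G_v\subset K$, and let $\tau\colon G\times_LE\to S$ be given by Lemma~\ref{tube}. Write $\tau[1,x]=e(X(x))s(x)$ with $L$-maps $X\colon E\to\p$ and $s\colon E\to S_0$. Then
$$
[g,x]\mapsto\tau[g\,e(X(x))^{-1},x]=g\,s(x)
$$
is an open embedding with the same image as $\tau$. It takes $[g,x]$ into $S_0$ exactly when $g\in K$. So $v$ has the open neighborhood $K\times_LE$ in $S_0$.

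By Lemma~\ref{dom}, $E$ dominates $\p|_L$. Apply Theorem~\ref{stab} to the $K$-space $S_0$, with $W=\p$ and $\A=\emptyset$. It gives $S\approx_K\p\times S_0\approx_KS_0$, and therefore
$$
S\approx_GG\times_KS.
$$
Extending radially, we obtain a $G$-homeomorphism $h\colon G\times_K(V\setminus\{0\})\to V\setminus\{0\}$ with $\|h[g,v]\|=\|v\|$.

Now let $V'$ be another proper Banach $G$-space, with corresponding map $h'$, and let $f\colon V\to V'$ be a $K$-homeomorphism. Subtracting the $K$-fixed vector $f(0)$, we may assume that $f(0)=0$. Then $h[g,v]\mapsto h'[g,f(v)]$ is a $G$-homeomorphism $V\setminus\{0\}\to V'\setminus\{0\}$. The two points have norms $\|v\|$ and $\|f(v)\|$, so the map extends to a homeomorphism $V\to V'$. The converse is trivial.
\end{proof}

\begin{rem}
Properness cannot be omitted, as the actions of $\R$ on $\C$ by $e^{it}$ and $e^{2it}$ show. Nor can the homeomorphism be a diffeomorphism unless the representations are isomorphic, since its derivative at $0$ would intertwine them.
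\end{rem}

We turn to the compact group $K$. Call a Banach $K$-space $V$ \emph{saturated} if $\dim V^H/V^J\in\{0,\infty\}$ whenever $H\subset J\subset K$ and $\dim V^H=\infty$.

The core of $V$ is the set $F=\{v:\dim V^{K_v}<\infty\}$. It is closed by the slice theorem. It is $\sigma$-compact because $K$ has only countably many conjugacy classes of subgroups \cite{pa1}.

\begin{thm}\label{core}
Let $K$ be a compact Lie group and let $V,V'$ be saturated Banach $K$-spaces with cores $F,F'$. The following are equivalent:
\begin{itemize}
\item[i)] $V\approx_KV'$;
\item[ii)] $F\approx_KF'$, and $V$ and $V'$ have the same isotropy groups;
\item[iii)] $F\approx_KF'$, and for all $H\subset J\subset K$ each of the conditions $V^H=V^J$ and $\dim V^H<\infty$ is equivalent to the same condition for $V'$.
\end{itemize}
\end{thm}

\begin{proof}
Clearly i) implies ii). Assume ii). The equality $V^H=V^J$ says that every isotropy group containing $H$ contains $J$, so it is equivalent to the same equality for $V'$. Suppose that $\dim V^H<\infty$. Every isotropy group containing $H$ then occurs in $F$, hence in $F'$. Thus $(V')^H\subset F'$. A $\sigma$-compact Banach space is finite-dimensional, and iii) follows by symmetry.

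Assume iii). Take $\A=\{H:\dim V^H<\infty\}$ and $W=V'$. Since $V$ is saturated, $E=V$ satisfies $(\ast)$ with $L=K$. By Theorem~\ref{stab},
$$
V\approx_KV\boxtimes V'=(F\times\{0\})\cup(T\times V'),\qquad\text{where }T=V\setminus F.
$$

We now use V.~Klee's graph trick \cite{klee}. Let $f\colon F\to F'$ be a $K$-homeomorphism with graph $\Phi$. Extend it to a $K$-map $\tilde f\colon V\to V'$ by Dugundji's theorem and averaging. The shear $(v,w)\mapsto(v,w+\tilde f(v))$ shows that $V\approx_K\Phi\cup(T\times V')$.

The space $T\times V'$ has a complete invariant metric, $F'$ is a countable union of compact $K$-sets, and $\dim(V')^{K_t}=\infty$ for $t\in T$. By Lemma~\ref{negl} and Lemma~\ref{near} iii), the inclusion $T\times(V'\setminus F')\to T\times V'$ is a near-homeomorphism. Lemma~\ref{near} ii) now gives
$$
V\approx_K\Phi\cup\bigl((V\setminus F)\times(V'\setminus F')\bigr).
$$
By symmetry the right-hand side is also $K$-homeomorphic to $V'$.
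\end{proof}

\begin{cor}\label{ample}
Among the Banach $K$-spaces in which all quotients $V^H/V^J$ have dimension $0$ or $\infty$, the $K$-homeomorphism type is determined by $\dim V^K$ and the set of pairs $H\subset J$ with $V^H=V^J$.
\end{cor}

\begin{proof}
Here $V^H$ is finite-dimensional exactly when $V^H=V^K$ and $\dim V^K<\infty$. So the core is $V^K$ or empty, and condition iii) applies.
\end{proof}

\section{Applications}

From now on $G$ is a connected noncompact simple Lie group with finite center, and Hilbert spaces are separable. By \cite{hm}, the matrix coefficients of a unitary representation without nonzero invariant vectors vanish at infinity. For a unit vector $v$ the set $\{g:\|gv-v\|\le1\}$ is then compact, so the representation is a proper Banach $G$-space.

\subsection{Unitary representations of simple groups}

Theorem~\ref{main} gives at once the following.

\begin{cor}
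Two unitary representations of $G$ without nonzero invariant vectors are $G$-homeomorphic if every irreducible representation of $K$ occurs in them with the same multiplicity.
\end{cor}

In particular, a complementary series representation is conjugate to any unitary principal series representation with the same $K$-types.

\begin{thm}\label{irr}
Two nontrivial irreducible unitary representations of $G$ are $G$-homeomorphic if and only if the two actions of $K$ have the same isotropy groups and $K$-homeomorphic cores.
\end{thm}

\begin{proof}
By Theorems~\ref{main} and~\ref{core}, it suffices to show that an irreducible unitary representation $V$ is saturated. This is a form of the known dichotomy between finite and infinite multiplicities (compare \cite{ps}), and we include the argument.

Suppose that $0<\dim V^H/V^J<\infty$. Then some irreducible representation $\tau$ of $J$ has a nonzero finite-dimensional isotypic subspace $V(\tau)$. By Harish-Chandra's theory \cite[Chapter~VIII]{kna}, the space $V_0$ of $K$-finite vectors is dense and is a simple module over $\mathcal U=U(\mathfrak g_\C)$. Each isotypic subspace of $V_0$ for $J$ is dense in that of $V$, so $V(\tau)\subset V_0$. Therefore $V_0=\mathcal U\,V(\tau)$, and taking $J$-invariants gives
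$$
V_0^J\subset\mathcal U(\tau^*)\,V(\tau).
$$
By Hilbert's finiteness theorem, the $\tau^*$-isotypic part of the symmetric algebra of $\mathfrak g_\C$ is finitely generated over the $J$-invariants. Hence $\mathcal U(\tau^*)$ is a finitely generated right $\mathcal U^J$-module. Since $\mathcal U^J$ preserves $V(\tau)$, the right-hand side above is finite-dimensional. Thus $V^J$ is finite-dimensional, and so is $V^H$.
\end{proof}

\begin{rem}
There can be infinitely many types. For $G=SO_0(4,1)$ the subgroup $SU(2)$ of $K=SO(4)$ is simply transitive on $S^3$. In a principal series representation induced from a representation $\sigma$ of $SO(3)$, its fixed subspace therefore has dimension $\dim\sigma$.
\end{rem}

\subsection{The group $SL_2(\R)$}

Let $V^+$ and $V^-$ be the eigenspaces of the central element $-I$.

\begin{cor}
Unitary representations of $SL_2(\R)$ without nonzero invariant vectors are classified up to $G$-homeomorphism by $\dim V^K$ and by which of $V^+,V^-$ are zero. The nontrivial irreducible ones fall into exactly three classes:
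\begin{itemize}
\item[i)] the spherical principal series together with the complementary series;
\item[ii)] the discrete series of even weight;
\item[iii)] all those on which $-I$ acts nontrivially.
\end{itemize}
\end{cor}

\begin{proof}
The data listed are topological invariants. The space $V^+$ is the sum of the even weight spaces of $K=SO(2)$, and $V^-$ that of the odd ones. By Bargmann's classification \cite{kna} and direct integral decomposition, if one of these spaces is nonzero, then its weights include all integers of that parity in some half-line.

The quotient $V^H/V^J$ is the sum of the weight spaces whose characters are trivial on $H$ but not on $J$. The set of such integers of a given parity is periodic if $J$ is finite. It consists of nonzero integers and is closed under multiplication by odd integers if $J=K$. In either case it is empty or unbounded in both directions. So $\dim V^H/V^J$ is $0$ or $\infty$, and the value depends only on which of $V^\pm$ vanish. Apply Corollary~\ref{ample} and Theorem~\ref{main}.
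\end{proof}

\subsection{Complex simple groups}

Let $G$ be a complex simple group with center $\Gamma$, and let $T$ be a maximal torus of $K$. The restriction to $K$ of a unitary principal series representation is $\Ind_T^K\chi$ for a character $\chi$ of $T$.

\begin{cor}
The unitary principal series representations of $G$ are classified up to $G$-homeomorphism by the group $\Gamma\cap\ker\chi$ and by whether $\chi$ is trivial. For $SL_n(\C)$ the number of classes is one more than the number of divisors of $n$.
\end{cor}

\begin{proof}
Put $C=\Gamma\cap\ker\chi$. This is the kernel of the action, and $V^K$ is $\C$ or $0$ according as $\chi$ is trivial or not. So both data are invariants.

Let $J\ne K$ be a subgroup of $K$. The principal isotropy group of the abelian group $T$ on the connected manifold $K/J$ is the kernel of this action. It equals $J\cap\Gamma$, since proper normal subgroups of $K$ are central. Hence $J$ has an orbit in $K/T$ with isotropy group $J\cap\Gamma$. This orbit is not open. Otherwise $T$ would be transitive on $K/J$, which would then be a torus with finite fundamental group, that is, a point.

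The orbit therefore has a neighborhood $J/(J\cap\Gamma)\times\R^m$ with $m\ge1$. It follows that $V|_J$ contains infinitely many copies of $\Ind_{J\cap\Gamma}^J\chi$. Every irreducible summand of $V|_J$ occurs in this induced representation, by Frobenius reciprocity. So $V|_J$ is an infinite multiple of it.

Consequently, for $H\ne K$, the space $V^H$ is infinite-dimensional if $H\cap\Gamma\subset C$ and zero otherwise. In the first case, for $H\subset J\subset K$, the quotient $V^H/V^J$ is zero if $J\subset HC$ and infinite-dimensional otherwise. Corollary~\ref{ample} and Theorem~\ref{main} give the classification.

For $SL_n(\C)$ the group $\Gamma$ is cyclic of order $n$. Each of its subgroups arises from some nontrivial $\chi$, and the trivial $\chi$ gives one further class.
\end{proof}

\end{document}
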